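# Extra zeros of Perrin-Riou's $p$-adic $L$-function: a proof by one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benois proved that at an extra zero, the leading term of Perrin-Riou's algebraic $p$-adic $L$-function of a crystalline representation is given by the Bloch–Kato formula multiplied by an $\mathscr L$-invariant. He also determined the structure of the underlying Selmer complex. We give a short proof of both results. Near the trivial character the Selmer complex is a single square matrix, and it suffices to compute the first term of each column. The weak Leopoldt hypotheses are not needed, and we also obtain a converse.

## 1. Introduction

**Known results.** When Frobenius has neither $1$ nor $p^{-1}$ as an eigenvalue, the leading term formula is due to Perrin-Riou [PR2, Theorem 3.6.5]. Benois defined the $\mathscr L$-invariant in [B1]. He proved the formula with extra zeros at critical points in [B2], and without the criticality assumption in [B3, Theorems 1 and 2]. That is the result reproved here. A torsion statement for a related Selmer complex is in [B4, Proposition 10], and related local derivative formulas are in [LVZ, Appendix A]. I know of no other proof of the full theorem.

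The proof in [B3] has six parts:

1. a residue computation of the derivative of the large exponential map;
2. a proof of torsion, using the structure of local and global Iwasawa cohomology and two weak Leopoldt hypotheses;
3. a proof of semisimplicity, through a control argument for the Iwasawa-theoretic $\mathrm{Sha}^2$;
4. the descent formalism of Burns–Greither and Nekovář;
5. a comparison of the trivialisations of several auxiliary complexes;
6. the Fontaine–Perrin-Riou computation of the Euler–Poincaré line.

**What is new.** We descend the Selmer complex with the *zero* local condition at $p$. At the trivial character its rational cohomology lies in one degree, so near that character it is a free module, and descent is just evaluation. One exact sequence and one triangular determinant then replace parts 2–6. A one-line recursion replaces the residues in part 1.

The result is also slightly stronger. Weak Leopoldt is not assumed, and the formula holds even when $\mathscr L=0$. Moreover, $\mathscr L\neq0$ is *equivalent* both to semisimplicity and to the expected order of vanishing.

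**Borrowed ideas.** The test function in Lemma 3 is Coleman's. Benois uses it for the same purpose, and he also divides the exponential map by $\gamma-1$ [B3, §§3.2.2, 5.1.4.2]. Cohomology with a strict condition at $p$ goes back to [PR2]. No result of [B2] or [B3] is used. The inputs are Poitou–Tate duality, standard properties of Galois cohomology, and the foundational facts recalled in §2.

## 2. Definitions and statement

### 2.1. Hypotheses and arithmetic invariants

Let $p$ be odd and let $S\ni p$ be a finite set of primes. Let $G_S$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. Let $V$ be a $p$-adic representation of $G_S$ with a stable lattice $T$. Write
$$D_{\rm cris}=\mathbf D_{\rm cris}(V),\qquad t_V=D_{\rm cris}/\mathrm{Fil}^0,\qquad d=\dim H^0(\mathbb R,V).$$
As in [B3], assume:

- **(C1)** $H^1_f(V^*(1))=0$.
- **(C2)** $H^0(G_S,V)=H^0(G_S,V^*(1))=0$.
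- **(C3)** $V$ is crystalline at $p$, and $\varphi$ is semisimple at $1$ and $p^{-1}$.
- **(C4)** $D_{\rm cris}^{\varphi=1}=0$.
- **(C5)** $H^1_f(V)\to H^1_f(\mathbb Q_p,V)$ is injective.

Let $H^1_{f,\{p\}}(V)$ be the Bloch–Kato Selmer group with no condition at $p$. By (C5) we may regard it as a subspace of $H^1(\mathbb Q_p,V)$. By (C4), $\exp:t_V\to H^1_f(\mathbb Q_p,V)$ is an isomorphism.

Fix a *regular* subspace $D\subset D_{\rm cris}$. This means that $D$ is $\varphi$-stable, $D\cap\mathrm{Fil}^0=0$, and
$$H^1_f(\mathbb Q_p,V)=H^1_f(V)\oplus\exp(D).$$
By (C3), $D=D_{-1}\oplus D_0$, where $D_{-1}=(\varphi-p^{-1})D$ and $D_0=D^{\varphi=p^{-1}}$. Put $e=\dim D_0$ and
$$E_p=\det(1-\varphi\mid D_{\rm cris}),\qquad 
\mathcal E^+=\det(1-p^{-1}\varphi^{-1}\mid D_{-1})\,\det(1-\varphi\mid D_{\rm cris}/D).$$

Fix a lattice $N\subset D$. Fix bases $\omega_N$ of $\det N$, $\omega_t$ of $\det t_V$, and $\omega_f$ of $\det(H^1_f(T)/\mathrm{tors})$. The $p$-adic regulator $\mathrm{Reg}\in\mathbb Q_p^\times$ is defined by
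$$\omega_f\wedge\exp(\omega_N)=\mathrm{Reg}\cdot\exp(\omega_t).$$

For a finitely generated $\mathbb Z_p$-module $M$, the determinant $\det M$ is the lattice $(\#M_{\rm tors})^{-1}\bigwedge^{\rm top}(M/\mathrm{tors})$. The Tamagawa numbers of [FP] are the powers of $p$ given by
$$\mathrm{Tam}_v=[H^1_f(\mathbb Q_v,T):H^1_{\rm ur}(\mathbb Q_v,T)]\quad(v\ne p),$$
$$\det H^1_f(\mathbb Q_p,T)=(E_p\,\mathrm{Tam}_p)^{-1}\,\mathbb Z_p\exp(\omega_t).$$
By (C1), the Bloch–Kato Selmer group of $V^*(1)/T^*(1)$ is finite and equals the Tate–Shafarevich group $\mathrm{Sha}=\mathrm{Sha}(T^*(1))$. Set
$$\mathrm{BK}(T)=\frac{\#\mathrm{Sha}\cdot\prod_{v\in S}\mathrm{Tam}_v}{\#H^0(G_S,V/T)\cdot\#H^0(G_S,V^*(1)/T^*(1))}.$$

We write $x\sim y$ if $x\in\mathbb Z_p^\times y$. The final formula holds up to $\sim$, so sign conventions play no role.

### 2.2. Standard local theory

Write $\Gamma=\mathrm{Gal}(\mathbb Q(\mu_{p^\infty})/\mathbb Q)=\Delta\times\Gamma_1$, and let $\chi$ be the cyclotomic character. Fix a topological generator $\gamma$ of $\Gamma$. Put $\gamma_1=\gamma^{p-1}$, $X=\gamma_1-1$, and
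$$\kappa=(1-p^{-1})\log\chi(\gamma)\in\mathbb Z_p^\times.$$

Let $\Lambda=\mathbb Z_p[[X]]$, and let $\mathcal H\subset\mathbb Q_p[[X]]$ be the ring of series converging on the open unit disc. It is flat over $\Lambda$, being torsion-free over the principal ideal domain $\Lambda[1/p]$. We identify $\mathcal H$ with the factor of $\mathcal H(\Gamma)=\mathcal H[\Delta]$ on which $\Delta$ acts trivially.

View elements of $\mathcal H$ as functions of $s$ through $\gamma_1=\chi(\gamma_1)^s$. Then $\nabla=\log\gamma_1/\log\chi(\gamma_1)$ is the function $s$. The localisation
$$\mathcal O=\mathcal H_{(X)}$$
is a discrete valuation ring with uniformiser $s$ and residue field $\mathbb Q_p$.

Let $\mathbb T=T\otimes\Lambda^\iota$. Its cohomology is the Iwasawa cohomology of $T$ over the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_\infty$. Put $\mathbb H=\mathcal H\otimes_\Lambda H^1(\mathbb Q_p,\mathbb T)$.

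Let $\mathcal R$ be the Robba ring in the variable $\pi$, and let $\mathcal R^+=\mathcal R\cap\mathbb Q_p[[\pi]]$. Put $t=\log(1+\pi)$, $\partial=(1+\pi)\,d/d\pi$, and $\mathbf V=\mathbf D^\dagger_{\rm rig}(V)$. As in [B3], fix $h\ge1$ with $\mathrm{Fil}^{-h}D_{\rm cris}=D_{\rm cris}$ and $H^0(\mathbb Q_p,V(-h))=0$. Then
$$t^h\mathcal R\otimes D_{\rm cris}\subset\mathbf V\subset\mathbf V[1/t]=\mathcal R[1/t]\otimes D_{\rm cris},$$
and $\nabla$ acts as $t\partial\otimes1$ [Be1].

We use three standard facts. In them, $\mathbf M$ is a $(\varphi,\Gamma)$-module over $\mathcal R$.

**(F1) Cohomology** ([Li], [Na, §2]). The group $H^1(\mathbf M)$ consists of classes $[x,y]$ of pairs with $(\gamma-1)x=(\varphi-1)y$. The Euler characteristic of $\mathbf M$ is $-\operatorname{rank}\mathbf M$, and $H^2(\mathbf M)$ is dual to $H^0(\mathbf M^*(1))$. There is a functorial map $\exp_{\mathbf M}:\mathbf M[1/t]^\Gamma\to H^1(\mathbf M)$. For $\mathbf M=\mathbf V$ one recovers Galois cohomology and the Bloch–Kato exponential.

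**(F2) Iwasawa cohomology** ([KPX, §§3.1, 4.4]; normalised as in [Be1]). The operator $\gamma-1$ is bijective on $\mathbf M^{\psi=0}$, and $\mathbf M^{\psi=1}$ is an $\mathcal H(\Gamma)$-module. Define
$$\mathrm{pr}:\mathbf M^{\psi=1}\to H^1(\mathbf M),\qquad y\mapsto\kappa\,[(\gamma-1)^{-1}(\varphi-1)y,\ y].$$
Then $\mathbb H=(\mathbf V^{\psi=1})^\Delta$, and $\mathrm{pr}$ is specialisation at $s=0$. The formula shows that $\mathrm{pr}$ is functorial and kills $(\gamma-1)\mathbf M^{\psi=1}$. In particular, $\mathrm{pr}\circ\nabla=0$.

**(F3) The large exponential** ([PR1], [Be1, Theorems II.3, II.13]). The $\mathcal H(\Gamma)$-module $(\mathcal R^+)^{\psi=0}$ is free on $1+\pi$. Perrin-Riou's $\mathcal H(\Gamma)$-linear map $\Omega:(\mathcal R^+)^{\psi=0}\otimes D_{\rm cris}\to\mathbf V^{\psi=1}$ satisfies
$$\Omega((1-\varphi)F)=(-1)^{h-1}t^h\partial^hF\qquad\text{for }F\in(\mathcal R^+\otimes D_{\rm cris})^{\psi=1}.\tag{1}$$
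For $a\in D_{\rm cris}$, let $\mathrm{Exp}(a)\in\mathbb H$ be the $\Delta$-invariant component of $\Omega((1+\pi)\otimes a)$. Then
$$\mathrm{pr}\,\mathrm{Exp}(a)=(h-1)!\,\exp\Big(\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,a\Big).\tag{2}$$

See §4.2 for the domain of $\Omega$. The map in [B3] carries the additional unit factor $\kappa$, which is immaterial. On $D_0$, formula (2) gives zero and says nothing about the derivative.

### 2.3. The $\mathscr L$-invariant

Let $\mathbf D=\mathbf V\cap(\mathcal R[1/t]\otimes D)$, define $\mathbf D_{-1}$ likewise, and put $W=\mathbf D/\mathbf D_{-1}$. By (C4), $H^0(\mathbf D)=H^0(\mathbf V/\mathbf D)=0$. Hence $H^1(\mathbf D)\subset H^1(\mathbb Q_p,V)$.

Choose a basis $a_1,\dots,a_e$ of $D_0\cong D/D_{-1}$ adapted to the quotient filtration. By Berger's equivalence [Be2],
$$W=\bigoplus_i t^{m_i}\mathcal R\otimes a_i,\qquad 1\le m_i\le h.$$
Put
$$\Theta_m=\frac{(-1)^{m-1}}{(m-1)!}\,t^m\partial^{m-1}.$$
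Colmez's basis of rank one cohomology [Co, §2] gives $H^1(W)=i_f(D_0)\oplus i_c(D_0)$, for the injective linear maps
$$i_f(a_i)=(1-p^{-1})\big[\Theta_{m_i}(\tfrac1\pi+\tfrac12)\otimes a_i,\ *\big],\qquad 
i_c(a_i)=\kappa\big[*,\ \Theta_{m_i}(\tfrac1\pi)\otimes a_i\big].$$
Here $*$ completes the pair to a cocycle, and the class does not depend on its choice. These are the classes $\alpha^*_{m_i}$ and $\beta^*_{m_i}$ of [B3]. They are normalised so that $i_f=-\exp_W$ ([B1, Proposition 1.5.8]; a direct check is in §4.3).

Let $Y=H^1(\mathbf D)\cap H^1_{f,\{p\}}(V)$. Write the image of $y\in Y$ in $H^1(W)$ as $i_f(\rho_fy)+i_c(\rho_cy)$. Lemma 4 shows that $\rho_c:Y\to D_0$ is bijective. Benois's invariant is
$$\mathscr L=\mathscr L(V,D)=\det(\rho_f\rho_c^{-1}\mid D_0).$$

### 2.4. The Selmer complex and the $L$-function

For $M=\mathbb T$ or a quotient of it, define the *strict complex*
$$C(M)=\mathrm{Cone}\Big(R\Gamma(G_S,M)\oplus\bigoplus_{v\in S\setminus\{p\}}R\Gamma(G_v/I_v,M^{I_v})\to\bigoplus_{v\in S}R\Gamma(\mathbb Q_v,M)\Big)[-1].$$
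It has a functorial boundary map $\delta:H^1(\mathbb Q_p,M)\to H^2(C(M))$. Its cohomology lies in degrees $1,2,3$. Indeed, the Galois groups have $p$-cohomological dimension at most $2$, and $H^0(G_S,M)$ injects into $H^0(\mathbb Q_p,M)$.

Put $C=C(\mathbb T)$ and $C_0=C(T)$. The complex $C$ is perfect over $\Lambda$, and $C\otimes^{\mathbf L}\Lambda/g=C(\mathbb T/g)$ for every distinguished polynomial $g$ [Ne, §§4.2, 8.4]. In particular, $C\otimes^{\mathbf L}\Lambda/X=C_0$.

Benois's Selmer complex $\mathrm{Sel}=R\Gamma^{(\eta_0)}_{{\rm Iw},h}(D,V)$ is the same cone over $\mathcal H$, with the local condition $(\mathcal H\otimes D)[-1]$ added at $p$ by means of $\mathrm{Exp}$. So there is an exact triangle
$$\mathcal H\otimes_\Lambda C\longrightarrow\mathrm{Sel}\longrightarrow(\mathcal H\otimes D)[-1],\tag{3}$$
whose connecting map is, up to sign,
$$A=\delta\circ\mathrm{Exp}:\mathcal H\otimes D\to\mathcal H\otimes_\Lambda H^2(C).$$

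Let $\mathcal K=\operatorname{Frac}\mathcal H$. If $\mathcal K\otimes\mathrm{Sel}$ is acyclic, then (3) embeds the free $\Lambda$-module $\det_\Lambda^{-1}C\otimes\det N$ in $\det^{-1}(\mathcal K\otimes\mathrm{Sel})=\mathcal K$. The image is the module of $p$-adic $L$-functions, and $L(s)=L_{{\rm Iw},h}(T,N,s)$ denotes a generator. If $\mathcal K\otimes\mathrm{Sel}$ is not acyclic, we put $L=0$.

The complex $\mathrm{Sel}$ is called *semisimple* if $H^i(\mathrm{Sel})^{\Gamma}\to H^i(\mathrm{Sel})_{\Gamma}$ is bijective for every $i$.

### 2.5. The theorem

**Theorem.** *Assume (C1)–(C5), and let $D$ be regular.*

**(a)** *$L(s)$ vanishes to order at least $e$ at $s=0$, and*
$$\lim_{s\to0}\frac{L(s)}{s^e}\ \sim\ \big((h-1)!\big)^{d}\cdot\mathscr L\cdot\mathcal E^+\cdot\mathrm{Reg}\cdot\mathrm{BK}(T).$$
*In particular, the order is exactly $e$ if and only if $\mathscr L\ne0$.*

**(b)** *$H^3(\mathrm{Sel})\cong\mathcal H\otimes_\Lambda H^0(\mathbb Q_\infty,V^*(1))^*$. If $\mathscr L\neq0$, then all $H^i(\mathrm{Sel})$ are $\mathcal H$-torsion, and they vanish for $i\neq2,3$.*

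**(c)** *$\mathrm{Sel}$ is semisimple if and only if $\mathscr L\ne0$.*

This contains Theorems 1 and 2 of [B3].

## 3. Proof

### Step 1. The strict complex at $s=0$

**Lemma 1.** *Put $P_0=H^2(C_0)\otimes\mathbb Q_p$.*

1. *$H^i(C_0)$ is finite for $i\ne2$, and $\dim P_0=d$.*
2. *The kernel of $\delta:H^1(\mathbb Q_p,V)\to P_0$ is $H^1_{f,\{p\}}(V)$, and $\theta=\delta\circ\exp:D\to P_0$ is an isomorphism.*
3. *$\theta(\omega_N)$ generates the lattice $E_p\cdot\mathrm{Reg}\cdot\mathrm{BK}(T)\cdot\det C_0$ of $\det P_0$.*

*Proof.* Put $J_p=0$, and $J_v=H^1_{\rm ur}(\mathbb Q_v,T)$ for $v\neq p$. All sums below are over $v\in S$. By (C4), $H^0(\mathbb Q_p,T)=0$. So the cone gives the exact sequence
$$\begin{aligned}0\to H^1(C_0)\to H^1(G_S,T)&\to\bigoplus\frac{H^1(\mathbb Q_v,T)}{J_v}\to H^2(C_0)\\ &\to H^2(G_S,T)\xrightarrow{\ell_2}\bigoplus H^2(\mathbb Q_v,T)\to H^3(C_0)\to0.\end{aligned}$$
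After tensoring with $\mathbb Q_p$, this identifies $\ker\delta$.

The Bloch–Kato local conditions for $T$ and $V^*(1)/T^*(1)$ are exact annihilators [BK, Proposition 3.8]. So Poitou–Tate duality gives the exact sequence
$$\begin{aligned}0\to H^1_f(T)\to H^1(G_S,T)&\xrightarrow{\ell_1}\bigoplus\frac{H^1(\mathbb Q_v,T)}{H^1_f(\mathbb Q_v,T)}\to\mathrm{Sha}^\vee\\ &\to H^2(G_S,T)\xrightarrow{\ell_2}\bigoplus H^2(\mathbb Q_v,T)\to H^0(G_S,V^*(1)/T^*(1))^\vee\to0.\end{aligned}$$
Hence $H^3(C_0)$ is dual to $H^0(G_S,V^*(1)/T^*(1))$, which is finite by (C2).

Put $Q=\bigoplus H^1_f(\mathbb Q_v,T)/J_v$. The first sequence restricts to an exact sequence
$$0\to H^1(C_0)\to H^1_f(T)\to Q\to H^2(C_0)\to Z\to0,\tag{4}$$
where $Z$ is defined as the cokernel. Both $Z$ and $\mathrm{Sha}^\vee$ are extensions of $\ker\ell_2$ by $\operatorname{coker}\ell_1$. Thus $\#Z=\#\mathrm{Sha}$.

We have $Q\otimes\mathbb Q_p=H^1_f(\mathbb Q_p,V)$. By (4) and (C5), $H^1(C_0)$ is finite and $P_0=H^1_f(\mathbb Q_p,V)/H^1_f(V)$. Regularity now says that $\theta$ is an isomorphism. Tate's Euler characteristic formulas give $\dim P_0=-(\dim V-d)+\dim V=d$.

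Finally, the torsion subgroup of $H^1_f(T)$ is $H^0(G_S,V/T)$, by (C2). Taking determinants in (4) gives
$$\begin{aligned}\det C_0&={\det}^{-1}H^1_f(T)\otimes\det Q\otimes\det Z\otimes{\det}^{-1}H^3(C_0)\\&=(E_p\,\mathrm{BK}(T))^{-1}\,\mathbb Z_p\cdot\omega_f^{-1}\otimes\exp(\omega_t).\end{aligned}$$
By the definition of the regulator, $\theta(\omega_N)=\mathrm{Reg}\cdot\omega_f^{-1}\otimes\exp(\omega_t)$. ∎

### Step 2. The strict complex near $s=0$

**Lemma 2.** *We have $\mathcal O\otimes_\Lambda C\simeq P[-2]$, where $P$ is free of rank $d$ over $\mathcal O$ and $P/sP=P_0$. Moreover, $\mathcal H\otimes_\Lambda H^1(C)=0$.*

*Proof.* Over the local ring $\mathcal O$, a perfect complex is represented by a bounded complex of finite free modules whose differentials vanish modulo $s$. For $\mathcal O\otimes C$, the $i$-th term then reduces to $H^i(C_0)\otimes\mathbb Q_p$. By Lemma 1, only the term of degree $2$ is nonzero.

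In particular, $H^1(C)$ is $\Lambda$-torsion. For a distinguished polynomial $g$, its $g$-torsion is a quotient of $H^0(C(\mathbb T/g))=0$. By Weierstrass preparation, $H^1(C)$ is therefore killed by a power of $p$. ∎

By (3) and Lemma 2,
$$\mathcal O\otimes\mathrm{Sel}\simeq\big[\mathcal O\otimes D\xrightarrow{\ A\ }P\big]\qquad\text{in degrees }1,2.\tag{5}$$
Here $A$ is a $d\times d$ matrix. Formula (2) gives the first term of its columns on $D_{-1}$. The next two steps treat its columns on $D_0$.

### Step 3. The derivative of $\mathrm{Exp}$ on $D_0$

**Lemma 3.** *There is a linear map $c:D_0\to H^1(\mathbf D)$ lifting $i_c$ with the following property. For $a\in D_0$, one has $\mathrm{Exp}(a)=s\,y_a$ for some $y_a\in\mathcal O\otimes_{\mathcal H}\mathbb H$ with*
$$\mathrm{pr}(y_a)=\frac{(h-1)!}{1-p^{-1}}\,c(a).$$

*Proof.* The identity $(\nabla-m)(t^mf)=t^{m+1}\partial f$ gives the recursion
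$$\Theta_{m+1}=(1-\nabla/m)\,\Theta_m.\tag{6}$$
Put $z_m(a)=\Theta_m(1/\pi)\otimes a$. Since $\varphi$ fixes $t\otimes a$ and $\psi$ fixes $1/\pi$, the element $z_1(a)$ is fixed by $\psi$. By (6), so is every $z_m(a)$. Also $z_h(a)\in t^h\mathcal R\otimes D\subset\mathbf D$. Define
$$c(a)=\mathrm{pr}(z_h(a))\in H^1(\mathbf D).$$

The image of $z_m(a_i)$ in $W[1/t]$ lies in $W^{\psi=1}$ for every $m\ge m_i$. By (6) and $\mathrm{pr}\circ\nabla=0$, its class in $H^1(W)$ does not depend on $m\geq m_i$. For $m=m_i$ this class is $i_c(a_i)$, by definition. So $c$ lifts $i_c$.

Now put $q=1-(1+\pi)^{-1}$. The series $\gamma(q)/q$ is a unit of $\mathbb Z_p[[\pi]]$, so $g=\log(\gamma(q)/q)$ lies in $\mathcal R^+$. It satisfies
$$g(0)=\log\chi(\gamma),\qquad\psi(g)=p^{-1}g,\qquad t\,\partial g=(\gamma-1)(t/\pi).$$
The second identity follows from $\prod_{\zeta^p=1}(1-\zeta x)=1-x^p$, and the third from $\partial q/q=1/\pi$.

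Thus $F=g\otimes a$ is fixed by $\psi$, and
$$(1-\varphi)F=(g-p^{-1}\varphi(g))\otimes a=\mu\cdot(1+\pi)\otimes a$$
for some $\mu\in\mathcal H(\Gamma)$. Setting $\pi=0$ shows that $\mu$ has the value $\kappa$ at the trivial character. By (1) and (6),
$$\mu\cdot\Omega((1+\pi)\otimes a)=(h-1)!\,\Theta_h(\partial g)\otimes a=(h-1)!\,(\gamma-1)\,z_h(a).$$
Take $\Delta$-invariant components. In $\mathcal O$ the element $\mu$ is a unit, and
$$\frac{\gamma-1}{\mu}=\frac{\log\chi(\gamma)}{\kappa}\,s+O(s^2)=\frac{s}{1-p^{-1}}+O(s^2).$$
The lemma follows. ∎

### Step 4. The $\mathscr L$-invariant

Since $\theta:D_{-1}\oplus D_0\to P_0$ is bijective, there are unique linear maps $\nu:D_0\to D_{-1}$ and $\lambda:D_0\to D_0$ with
$$\delta(c(a))=\theta(\nu a+\lambda a).$$

**Lemma 4.** *The map $\rho_c$ is bijective, and $\rho_f\rho_c^{-1}=\lambda$. Hence $\mathscr L=\det\lambda$.*

*Proof.* The class $y=c(a)-\exp(\nu a+\lambda a)$ lies in $H^1(\mathbf D)\cap\ker\delta=Y$. Its image in $H^1(W)$ is $i_c(a)+i_f(\lambda a)$. So $\rho_c(y)=a$ and $\rho_f(y)=\lambda a$.

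It remains to show that $\dim Y\le e$. The map $\delta$ sends $H^1(\mathbf D)\supset\exp(D)$ onto $P_0$. By (F1),
$$\dim Y=\dim H^1(\mathbf D)-d=\dim H^2(\mathbf D)=\dim H^0(\mathbf D^*(1)).$$
The last space lies in the Frobenius invariants of $\mathbf D^*(1)[1/t]^\Gamma$. These are dual to $D/(\varphi-p^{-1})D$, which has dimension $e$. ∎

### Step 5. The determinant

**Proof of (a).** Let $\epsilon$ be a $\Lambda$-basis of $\det_\Lambda C$. Determinants commute with base change. So $\epsilon$ is an $\mathcal O$-basis of $\det P$, and its reduction $\epsilon_0$ is a $\mathbb Z_p$-basis of $\det C_0$. By (5) and the definition of $L$, we have, up to $\Lambda^\times$,
$$({\textstyle\bigwedge^d}A)(\omega_N)=L(s)\,\epsilon.\tag{7}$$
This includes the case $L=0$.

By (2) and Lemma 3,
$$\begin{aligned}
A(a)\big|_{s=0}&=(h-1)!\;\theta\Big(\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,a\Big)&&(a\in D_{-1}),\\
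s^{-1}A(a)\big|_{s=0}&=(h-1)!\;\theta\Big(\frac{\nu a+\lambda a}{1-p^{-1}}\Big)&&(a\in D_0).
\end{aligned}\tag{8}$$
In other words, after dividing the $e$ columns on $D_0$ by $s$, the matrix at $s=0$ is $\theta$ composed with a block triangular endomorphism of $D$. Since $1-\varphi$ acts on $D_0$ as $1-p^{-1}$, this endomorphism has determinant
$$\big((h-1)!\big)^d\,\frac{\det(1-p^{-1}\varphi^{-1}\mid D_{-1})\,\det\lambda}{\det(1-\varphi\mid D)}=\big((h-1)!\big)^d\,\frac{\mathcal E^+\mathscr L}{E_p},$$
where we used Lemma 4. So $s^{-e}L\in\mathcal O$, and (7) gives
$$(s^{-e}L)(0)\;\epsilon_0\ \sim\ \big((h-1)!\big)^d\,\frac{\mathcal E^+\mathscr L}{E_p}\;\theta(\omega_N).$$
By Lemma 1, $\theta(\omega_N)\sim E_p\cdot\mathrm{Reg}\cdot\mathrm{BK}(T)\cdot\epsilon_0$. This proves the formula. All its factors other than $\mathscr L$ are nonzero.

**Proof of (b).** By (3), $H^i(\mathrm{Sel})=\mathcal H\otimes H^i(C)$ for $i\neq1,2$. This is zero unless $i=3$. By Poitou–Tate duality,
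$$H^3(C)=\operatorname{coker}\Big(H^2(G_S,\mathbb T)\to\bigoplus_{v\in S}H^2(\mathbb Q_v,\mathbb T)\Big)=H^0(\mathbb Q_\infty,V^*(1)/T^*(1))^\vee.$$
This gives the formula for $H^3(\mathrm{Sel})$.

If $\mathscr L\ne0$, then $\det A\neq0$ by (a). By (5), all the cohomology of $\mathrm{Sel}$ is then torsion. By (3) and Lemma 2, $H^1(\mathrm{Sel})$ embeds in the free module $\mathcal H\otimes D$, so it is zero.

**Proof of (c).** The $\Gamma$-invariants and $\Gamma$-coinvariants of an $\mathcal H$-module are unchanged by localisation at $(X)$, so we may use (5). By (8), the reduction of $A$ modulo $s$ has rank $d-e$. Its Smith normal form over $\mathcal O$ is therefore
$$\mathrm{diag}(1,\dots,1,x_1,\dots,x_e),\qquad x_i\in s\mathcal O.$$
For $x\in s\mathcal O$, the complex $[\mathcal O\xrightarrow{x}\mathcal O]$ is semisimple exactly when $x$ has valuation $1$. Hence $\mathrm{Sel}$ is semisimple exactly when $\det A$ has valuation $e$. By (a), this means $\mathscr L\ne0$. ∎

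## 4. Complements

### 4.1. The Euler–Poincaré form

Theorem 5.2.5 of [B3] states (a) in terms of the line $\Delta_{\rm EP}(T)=\det^{-1}R\Gamma_c(G_S,T)$. This form also follows from Lemma 1. The triangle
$$R\Gamma_c(G_S,T)\to C_0\to T^+\oplus\bigoplus_{v\in S\setminus\{p\}}\big[T^{I_v}\xrightarrow{1-\mathrm{Fr}_v}T^{I_v}\big]$$
gives $\Delta_{\rm EP}(T)=\det^{-1}C_0\otimes\det T^+$, where $T^+=H^0(\mathbb R,T)$.

The standard trivialisation $i_\omega$ of this line uses the sequence
$$0\to D_{\rm cris}\xrightarrow{(1-\varphi,\,1)}D_{\rm cris}\oplus t_V\to H^1_f(\mathbb Q_p,V)\to0,$$
which identifies $\exp(\omega_t)$ with $E_p\,\omega_t$. Let $\omega_T^+$ be a basis of $\det T^+$. By the proof of Lemma 1,
$$\Delta_{\rm EP}(T)=\mathrm{BK}(T)\,\mathbb Z_p\cdot\omega_t^{-1}\otimes\omega_T^+\otimes\omega_f.$$

Now allow arbitrary bases $\omega_f$ of $\det H^1_f(V)$ and $\omega^+$ of $\det V^+$, and write $\omega_T^+=\Omega_p\,\omega^+$. The product $\mathrm{Reg}\cdot i_\omega(\Delta_{\rm EP}(T))/\Omega_p$ does not depend on these two bases. It may therefore replace $\mathrm{Reg}\cdot\mathrm{BK}(T)$ in (a), which gives the stated form.

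### 4.2. The domain of $\Omega$

The map $\Omega$ is often defined only on the elements $(1-\varphi)F$ of (1). We record why this makes no difference.

By weak admissibility, the powers of $p^h\varphi$ on $D_{\rm cris}$ are bounded. Also $p^{-n}\varphi^n(\pi)$ is bounded on each closed subdisc. So a geometric series inverts $1-p^h\varphi$ on $\pi\mathcal R^+\otimes D_{\rm cris}$. This operator is invertible on constants because $H^0(\mathbb Q_p,V(-h))=0$. Hence
$$\Omega(\alpha)=(-1)^{h-1}t^h(1-p^h\varphi)^{-1}\partial^h\alpha$$
extends (1) to all $\alpha\in(\mathcal R^+)^{\psi=0}\otimes D_{\rm cris}$.

For the interpolation formula, put $\alpha'=\prod_{j=1}^h(1-\nabla/j)\,\alpha$. Then $\mathrm{pr}\,\Omega(\alpha')=\mathrm{pr}\,\Omega(\alpha)$ and $\alpha'\equiv\alpha(0)\pmod{\pi^{h+1}}$. So $\alpha'=(1-\varphi)F$ with
$$F=(1-\varphi)^{-1}\alpha(0)+\sum_{n\ge0}\varphi^n(\alpha'-\alpha(0)).$$
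Berger's formula $\mathrm{pr}\,\Omega((1-\varphi)F)=(h-1)!\exp((1-p^{-1}\varphi^{-1})F(0))$ now gives (2).

### 4.3. The normalisation $i_f=-\exp_W$

This identity is published in [B1], and it can be checked directly. Let $\iota_n=\varphi^{-n}$ be the localisation map, given on functions by $\pi\mapsto\zeta_{p^n}e^{t/p^n}-1$. Take $a=a_i$ and $m=m_i$. The explicit description of the exponential in [Na, §2.3] says that
$$\exp_W(a)=[(\varphi-1)w,(\gamma-1)w]$$
for any $w\in\mathcal R[1/t]\otimes a$ with $\iota_n(w)\equiv a\pmod{t^m}$ for all large $n$.

Put $r=\frac1\pi+\frac12-\frac1t$. Then $tr\in\pi^2\mathcal R^+$, so
$$u=\frac1t+(1-p^{-1})\sum_{n\ge0}\varphi^n(r)$$
converges in $t^{-1}\mathcal R^+$. It satisfies $(\varphi-1)u=-(1-p^{-1})(\frac1\pi+\frac12)$.

We have $\iota_n\varphi=\iota_{n-1}$, and $\iota_n(1/\pi)$ has no pole for $n\ge1$. So every $\iota_n(u)$ has the same polar part as $\iota_0(u)$, namely $1/t$. The map $f\mapsto\Theta_m(f)\otimes a$ commutes with $\varphi$ and $\iota_n$, and $\Theta_m(1/t)=1$. We may therefore take $w=\Theta_m(u)\otimes a$, which gives $\exp_W(a)=-i_f(a)$.
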